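\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\cV{{\cal V}}
\def\cP{{\cal P}}
\def\cG{{\cal G}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\Alg{{\rm Alg}}
\def\Map{{\rm Map}}
\def\supp{{\rm supp}}

\begin{document}
\sloppy

\title{\bf\Large Categories of algebras of operads\\ and of regular theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the categories that are equivalent to the category of algebras of a coloured symmetric operad in $Set$, and the $\infty$-categories that are equivalent to the $\infty$-category of algebras of an $\infty$-operad in spaces. The conditions concern coproducts of projective objects and involve no choice of a forgetful functor. We do the same for rigid operads and for regular equational theories.
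\end{abstract}

\tableofcontents

\section{Introduction}

Equational theories, Lawvere theories, monads and operads are four ways to present a category of algebras. When no restriction is put on the theory, one can tell from the category alone whether it has such a presentation. By the theorem of Lawvere \cite{Lw}, in its many-sorted form \cite{ARV}, it has one iff it is cocomplete and generated by compact projective objects. At the other extreme, when all operations are unary, we find the presheaf categories, which were characterized by Bunge \cite{Bu}. For operads, which lie in between, we know of no such theorem in the literature.

Recall that an equation is regular if its two sides have the same variables (cf. \cite{Pl2}), and linear-regular if, in addition, neither side repeats a variable. Szawiel and Zawadowski \cite{SZ2} matched regular theories with semi-analytic monads and regular operads. In \cite{SZ1}, continuing \cite{J}, \cite{CJ}, \cite{W}, they matched linear-regular theories with analytic monads and symmetric operads, and rigid theories with polynomial monads. Likewise, $\infty$-operads correspond to analytic monads on families of spaces \cite{GHK}, \cite{H}.

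All these results are about a category together with a chosen forgetful functor, and the properties involved can be lost when that functor is changed. For example, monoids are also monadic over $Set$ via $M\mapsto M\times M$, and this monad is not even semi-analytic. So the fact that the usual monad of semirings is not analytic does not by itself tell us whether semirings are the algebras of some operad, possibly with many colours.

This paper describes the categories themselves. Among the categories of Lawvere's theorem, the categories of algebras of symmetric operads are those whose compact projective objects have three properties. Their coproducts are disjoint, and summands pull back to summands. Any pullback of a codiagonal $A+A\ra A$ is generated by its sections. Finally, the copowers of $A$, regarded as objects over $A$, preserve products of sets up to a surjection. The operad can be taken rigid iff these products are preserved up to an isomorphism; cf. Theorem \ref{main}. The restriction to projective objects is essential. Groups are closed in monoids under all limits and colimits, so they inherit every exactness property, and yet they are not the algebras of an operad.

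The same conditions, with the copowers now preserving all limits, characterize the $\infty$-categories of algebras of $\infty$-operads in spaces; cf. Theorem \ref{main-inf}. The case of regular theories is simpler and is treated in Section \ref{sec-reg}. Thus the diagram of \cite{SZ2}, read in the many-sorted sense, acquires one more column:
\begin{center}
\begin{tabular}{c|l|l|l}
level & theories & monads & categories of algebras\\ \hline
$f$ & all & finitary & \cite{Lw}, \cite{ARV}\\
$r$ & regular & semi-analytic & Theorem \ref{main-reg}\\
$a$ & linear-regular & analytic & Theorem \ref{main}\\
$p$ & rigid & polynomial & Theorem \ref{main}
\end{tabular}
\end{center}
It follows that being the category of algebras of an operad is a local property (Corollary \ref{local}), and that a regular theory is linear-regular as soon as its models form a category equivalent to that of some operad (Corollary \ref{invariance}).

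The conditions do not mention colours, and the main part of the proof is to find them. We show in Section \ref{sec-sum} that each compact projective object is, in a unique way, a coproduct of objects having no nontrivial idempotent operations. The argument uses the diagonal algebras of P\l onka \cite{Pl1} and a theorem of Urbanik \cite{U}, which we reprove. Operations of this kind also occur in the work of Johnstone \cite{Jo} and Garner \cite{Ga} on varieties that are toposes or cartesian closed. Once the colours are known, the operations are obtained as generic elements in the sense of Joyal \cite{J} and Weber \cite{W}. Among earlier results in this direction, Berman \cite[Example 3.26]{Be} observed that the theory of modules over a commutative ring does not arise from an operad, and Caviglia and Guti\'errez \cite{CG} determined which morphisms of operads induce equivalences of categories of algebras.

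\subsection*{Notation}
The initial object is $0$ and coproducts are written with $+$. The copower of $A$ by a set or a space $U$ is $U\cdot A$, and $\nabla:U\cdot A\ra A$ is the codiagonal. A coloured set is a set over a fixed set of colours, and maps of coloured sets preserve colours. If $U$ is a set and $X$ is a coloured set, then $U\times X$ takes its colours from $X$. The $\infty$-category of spaces is $\cS$. Operads are always symmetric and have a set of colours.

\section{Categories of algebras and their presentations}\label{sec-pres}

\subsection*{Algebraic categories}
An object is {\em compact projective} if its covariant hom-functor preserves sifted colimits. A locally small cocomplete category $\cV$ is {\em algebraic} if it has a set $\cG$ of compact projectives that {\em generates} it, i.e. whose hom-functors jointly reflect isomorphisms. In that case the compact projectives are the retracts of finite coproducts of objects of $\cG$, and $\cV$ is equivalent to the category of those presheaves on these coproducts that send finite coproducts to products. The algebraic categories are exactly the categories of models of many-sorted equational theories. For all this see \cite{ARV}. The definitions, and the description by presheaves, hold for $\infty$-categories with $\cS$ in place of $Set$ \cite[5.5.8]{HTT}.

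A morphism of $\cV$ is {\em surjective} if every morphism from a compact projective to its codomain lifts along it. A morphism $E\ra B$ is {\em generated by its sections} if the morphism $\coprod_s B\ra E$ given by all its sections $s$ is surjective. A {\em summand} is a coproduct injection $A\ra A+A'$ in which both $A$ and $A'$ are compact projective.

\subsection*{Operads}
An operad $\cO$ has a set of operations $\cO(W;c)$ for each finite coloured set $W$ and each colour $c$. These sets are functorial in bijections of $W$ and come with units and substitution. The operad is {\em rigid} if the automorphisms of $W$ act freely on each $\cO(W;c)$.

Let $FX$ be the free algebra on a coloured set $X$. Its elements are the classes $[h,g]$, modulo bijections of $W$, of pairs $h:W\ra X$, $g\in\cO(W;c)$. We call the members of $h^{-1}(x)$ the {\em occurrences} of $x$. The following facts are immediate.
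\begin{enumerate}
\item[(F1)] Let $f:FY\ra FX$ be a homomorphism, $b=[h,g]\in FY$, and $f(h(w))=[h_w,g_w]$ for $w\in W$. Then $f(b)=[(h_w)_w,\,g((g_w)_w)]$. So the occurrences in $f(b)$ are the disjoint union of the occurrences in the $f(h(w))$.
\item[(F2)] For $p:Z\ra X$, the fibre of $FZ\ra FX$ over $[h,g]$ consists of the elements $[k,g]$ with $pk=h$. If $\cO$ is rigid, different $k$ give different elements.
\end{enumerate}

\subsection*{$\infty$-Operads and monads}
For an $\infty$-operad $\cO$, the free algebra in $\cS$ is given by the same formula with homotopy orbits \cite[3.1.3]{HA}. Then (F1) holds, and (F2) takes the form that the fibre over $[h,g]$ is the space of lifts of $h$ along $p$.

A monad on $\cS^I$, for a set $I$, is {\em analytic} if it preserves sifted colimits and weakly contractible limits, and its unit and multiplication are cartesian. We use the following result of \cite{GHK}, \cite{H}: {\em the algebras of an analytic monad on $\cS^I$ are the algebras in $\cS$ of an $\infty$-operad.}

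\subsection*{Analytic categories}
We call an algebraic category $\cV$ {\em analytic} if it satisfies the following conditions.
\begin{enumerate}
\item[(S)] Summands are monomorphisms, and the pullback of two complementary summands is $0$. The pullback of a summand along a morphism between compact projectives is a summand.
\item[(C)] For each morphism $B\ra A$ between compact projectives, the pullback $B\times_A(A+A)\ra B$ of the codiagonal is generated by its sections.
\item[(P)] For each compact projective $A$ and each family of sets $U_i$, the canonical morphism
\[ \Big(\prod_i U_i\Big)\cdot A\lra\prod_i\,(U_i\cdot A) \]
to the product in $\cV/A$ is surjective.
\end{enumerate}
An algebraic $\infty$-category $\cV$ is {\em analytic} if it satisfies (S), (C) and
\begin{enumerate}
\item[(P$_\infty$)] For each compact projective $A$, the functor $\cS\ra\cV/A$ sending $U$ to $U\cdot A$ preserves small limits.
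\end{enumerate}

\begin{theorem}\label{main}
A category is equivalent to the category of algebras in $Set$ of an operad iff it is analytic. The operad can be chosen rigid iff the morphisms in {\rm (P)} are isomorphisms.
\end{theorem}

\begin{theorem}\label{main-inf}
An $\infty$-category is equivalent to the $\infty$-category of algebras in $\cS$ of an $\infty$-operad iff it is analytic.
\end{theorem}

The next four sections contain the proofs. The two theorems are treated together for as long as possible.

\section{Projective algebras of operads}\label{sec-proj}

Here we show that the conditions are necessary. Throughout the section $\cO$ is an operad or an $\infty$-operad. The first lemma is known (cf. \cite{CG}).

\begin{lemma}\label{cauchy}
There is an $\cO'$ with $\Alg(\cO')\simeq\Alg(\cO)$ such that idempotents split in the category of unary operations of $\cO'$. If $\cO$ is a rigid operad, so is $\cO'$.
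\end{lemma}

{\em Proof.} Embed $\cO$ fully and faithfully in a cocomplete symmetric monoidal category, for instance in the presheaves on its monoidal envelope. Let $\cO'$ be the full suboperad on the retracts of the colours of $\cO$. By the formula for free algebras, the finitely generated free $\cO$-algebras form a full subcategory of the finitely generated free $\cO'$-algebras. Each of the latter is a retract of one of the former, so the categories of algebras are equivalent.

Fix for each colour of $\cO'$ one presentation as a retract. Composition with the chosen maps embeds $\cO'(W;c)$ equivariantly in a set of operations of $\cO$. Hence rigidity is inherited. $\Box$

\begin{proposition}\label{free}
If unary idempotents split in $\cO$, then every compact projective $\cO$-algebra is free on a finite coloured set.
\end{proposition}

{\em Proof.} Let $i:P\ra FX$ and $r:FX\ra P$ satisfy $ri=1$, with $X$ finite and as small as possible. Put $e=ir$, and let $M_{xy}$ be the number of occurrences of $y$ in $e(x)$. By (F1), $M^2=M$.

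Suppose that $M_{xx}=0$. Then there is a homomorphism $\rho:FX\ra F(X-\{x\})$ that sends $x$ to $e(x)$ and fixes the other generators. Since $re=r$, the restriction $r'$ of $r$ to $F(X-\{x\})$ satisfies $r'\rho=r$. So $\rho i$ is a section of $r'$, contrary to the choice of $X$.

Thus the trace of $M$ is at least $|X|$. The trace of an idempotent matrix is its rank, so $M$ is the identity matrix. The endomorphisms of $FX$ whose matrix is the identity are the coproducts of unary operations, one for each $x\in X$. For an $\infty$-operad they form a union of components of the endomorphism monoid, and this submonoid is the product of the opposites of the monoids of unary operations on the colours of the $x$. So in both cases the idempotent defined by the retraction, with its coherence data, is a coproduct of unary idempotents. These split in $\cO$, and $P$ is free on the colours that split them. $\Box$

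\begin{proposition}\label{necessary}
$\Alg(\cO)$ is analytic. If $\cO$ is a rigid operad, the morphisms in {\rm (P)} are isomorphisms.
\end{proposition}

{\em Proof.} $\Alg(\cO)$ is algebraic. By Lemma \ref{cauchy} and Proposition \ref{free} we may assume that all compact projectives are free.

(S). For $X'\subseteq X$, (F2) shows that $FX'\ra FX$ is a monomorphism onto the elements in which only members of $X'$ occur. So complementary summands meet in $F\emptyset=0$. By (F1), the pullback of $FX'$ along $f:FY\ra FX$ is $FY'$, where $Y'=\{y: f(y)\in FX'\}$.

(C). Let $f:FY\ra FX$, and let $E\ra FY$ be the pullback of the codiagonal $F(2\times X)\ra FX$. Take an element $(b,t)$ of $E$, with $b=[h,g]$ and $h:W\ra Y$. By (F2), $t$ is obtained by marking each occurrence in $f(b)$ with $1$ or $2$. By (F1), such a marking consists of markings of the $f(h(w))$. These give elements $(h(w),t_w)$ of $E$, and the operation $g$ sends them to $(b,t)$. Each $(h(w),t_w)$ is the value of a section at the generator $h(w)$, since the other generators can be lifted by the first injection.

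(P), (P$_\infty$). We have $U\cdot FX=F(U\times X)$. By (F2), the fibre of this algebra over $[h,g]\in FX$ is a quotient of $U^W$, naturally in $U$. For a rigid operad or an $\infty$-operad it is $U^W$ itself. Limits and surjections over $FX$ are detected on these fibres. $\Box$

\section{Summands vs idempotent operations}\label{sec-sum}

From now until the end of Section \ref{sec-inf}, $\cV$ is an analytic category or $\infty$-category. In the first case $\cP$ denotes the full subcategory of compact projectives. In the second case it denotes the homotopy category of that subcategory. Either way $\cP$ is an ordinary category with finite coproducts. The lemmas of this section and the next use only the following properties of $\cP$.

\begin{lemma}\label{elementary} The category $\cP$ satisfies:
\begin{enumerate}
\item[{\rm (H1)}] Summands are monomorphisms, complementary summands have pullback $0$, and pullbacks of summands exist and are summands.
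\item[{\rm (H2)}] Let $f:B\ra A$, $b:C\ra B$ and $t:C\ra A+A$ satisfy $fb=\nabla t$. Then there are a finite $n$, $f':n\cdot B\ra A+A$ and $b':C\ra n\cdot B$ with $\nabla f'=f\nabla$, $\nabla b'=b$ and $f'b'=t$.
\item[{\rm (H3)}] For each $f:C\ra A$ there is an $N$ such that, for all finite $n$, every $t:C\ra n\cdot A$ with $\nabla t=f$ factors through the coproduct of at most $N$ of the $n$ copies of $A$.
\item[{\rm (H4)}] Every idempotent $e$ on $A+A$ with $\nabla e=\nabla$ splits.
\end{enumerate}
\end{lemma}

{\em Proof.} (H1) is (S). For $\infty$-categories note that a monomorphism induces inclusions of components on mapping spaces, so pullbacks along it remain pullbacks in the homotopy category.

For (H2), the pair $(b,t)$ gives a morphism from $C$ to $B\times_A(A+A)$. By (C) it lifts to a coproduct of copies of $B$ indexed by sections, and by compactness finitely many copies suffice.

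Suppose that (H3) fails, and choose for each $m$ a lift $t_m:C\ra n_m\cdot A$ of $f$ that needs more than $m$ copies. By (P) or (P$_\infty$), the family $(t_m)$ lifts to $(\prod_m n_m)\cdot A$. The lift factors through $U\cdot A$ for a finite $U\subseteq\prod_m n_m$. Then no $t_m$ needs more than $|U|$ copies, a contradiction.

(H4) needs a proof only for $\infty$-categories. For $f:C\ra A$ between compact projectives, let $\Phi_f(U)$ be the fibre of $\Map(C,U\cdot A)\ra\Map(C,A)$ over $f$. The functor $\Phi_f:\cS\ra\cS$ preserves limits by (P$_\infty$). It preserves sifted colimits, because colimits of spaces are stable under pullback. So it is corepresented \cite[5.5.2.7]{HTT} by a compact projective space, i.e.
\begin{equation}\label{phi}
\Phi_f(U)\simeq U^L\quad\mbox{for a finite set } L.
\end{equation}
In particular, the endomorphisms of $A+A$ in $\cV/A$ form a finite discrete monoid $\Phi_\nabla(2)$. Lift $e$ to this monoid. Some power of the lift is idempotent, and it still represents $e$. An idempotent in a discrete monoid is coherent, so it splits in $\cV$. $\Box$
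\vskip 2mm

We regard summands as subobjects. If the two injections $K\ra K+K$ are equal, they factor through $0$. As they are monomorphisms, $1_K$ then factors through $0$, and $K\cong0$. Considering the two injections $K+K'\ra K+K+K'$, we obtain:
\begin{enumerate}
\item[(D)] If $K\not\cong0$, there are two morphisms out of $K+K'$ that agree on $K'$ and differ on $K$.
\end{enumerate}

\begin{lemma}\label{support}
Let $S$ be a summand of $B$, and let $t:C\ra B$. If $ut=u't$ for all morphisms $u,u'$ out of $B$ that agree on $S$, then $t$ factors through $S$.
\end{lemma}

{\em Proof.} Write $B=S+S'$, and let $i_1,i_2:B\ra S+S'+S'$ be the two injections. The pullback $E$ of $i_2$ along $i_1$ is a summand of $B$. Since $i_1$ and $i_2$ have a common retraction, $E$ is their equalizer. So $t$ and $S$ factor through $E$. Pulling $S$ back along $E\ra B$, we see that $S$ is a summand of $E$. Thus $E=S+K$ and $B=S+K+K'$.

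Two morphisms out of $B$ that agree on $S$ have the form $wi_1$, $wi_2$, so they agree on $K$. By (D), $K\cong0$, and $E=S$. $\Box$
\vskip 2mm

An $n$-ary {\em idempotent operation} on an object $P$ is a section $s:P\ra n\cdot P$ of the codiagonal. It acts on morphisms $u_1,\ldots,u_n:P\ra D$ by
\[ s(u_1,\ldots,u_n)=[u_1,\ldots,u_n]\circ s. \]
By the Yoneda lemma these are exactly the natural operations on $\cP(P,-)$ satisfying $s(u,\ldots,u)=u$. So they can be composed, and we can ask on which variables they depend. We call $P$ {\em connected} if $P\not\cong0$ and all its idempotent operations are projections.

The next lemma is the theorem of Urbanik mentioned in the Introduction. We abbreviate $g(x_1,\ldots,x_d)$ to $g_i\,x_i$.

\begin{lemma}\label{diagonal}
An object $P\not\cong0$ has an idempotent operation $g$, of some arity $d\geq1$, that depends on all its variables and satisfies
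\[ g_i\,g_j\,x_{ij}=g_i\,x_{ii}. \]
Every idempotent operation on $P$ has the form $g_i\,x_{\alpha(i)}$ for a function $\alpha$.
\end{lemma}

{\em Proof.} By (H3) for $1_P$, there is a greatest number $d$ of variables on which an idempotent operation depends. By (D), $d\geq1$. Choose a $d$-ary $g$ depending on all its variables.

Let $s$ be any idempotent operation, and consider $g_i\,s_j\,x_{ij}$. Making the variables in each row $i$ equal turns it into $g$. So it depends on at least one variable in each row, and therefore on exactly one, say $x_{i\alpha(i)}$. Replacing the whole row by this variable gives
\[ g_i\,s_j\,x_{ij}=g_i\,x_{i\alpha(i)}. \]
Putting $x_{ij}=x_j$ we get $s_j\,x_j=g_i\,x_{\alpha(i)}$.

Now take $s=g$. The last equation shows that $\alpha$ is onto, hence a permutation. Reduce $g_i\,g_j\,g_k\,x_{ijk}$ starting from the outer pair, and then starting from the inner pair. This gives
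\[ g_i\,x_{i,\alpha(i),\alpha(i)}=g_i\,x_{i,\alpha(i),\alpha^2(i)}. \]
As $g$ depends on all its variables, $\alpha^2=\alpha$, and $\alpha$ is the identity. $\Box$
\vskip 2mm

Any binary idempotent operation is thus obtained by putting $x$ in some places of $g$ and $y$ in the others. It follows that any two of them, $\circ$ and $\ast$, satisfy
\begin{equation}\label{band}
(x\circ y)\circ z=x\circ z,
\end{equation}
\begin{equation}\label{comm}
(x\ast y)\circ(x'\ast y')=(x\circ x')\ast(y\circ y').
\end{equation}
If $P$ is not connected, then $d\geq2$, and $x\cdot y=g(x,y,\ldots,y)$ is not a projection. Indeed, $x\cdot g(y_1,\ldots,y_d)=g(x,y_2,\ldots,y_d)$ depends on both $x$ and $y_2$.

A decomposition $B=S+S'$ defines a binary idempotent operation on $B$, whose value at $(u,v)$ agrees with $u$ on $S$ and with $v$ on $S'$. The same goes for decompositions into more summands.

\begin{proposition}\label{decomposition}
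Every object of $\cP$ is a finite coproduct of connected objects.
\end{proposition}

{\em Proof.} By (D), the operation defined by a decomposition into $k$ non-initial summands depends on $k$ variables. So $k$ is bounded, and every object is a finite coproduct of indecomposable ones. Let $P\not\cong0$ be indecomposable, and suppose that it has a binary idempotent operation $\cdot$ which is not a projection. We derive a contradiction.

Let $x,y:P\ra P+P$ be the injections. By (\ref{band}), $e=[x,\,y\cdot x]$ is an idempotent on $P+P$, and $\nabla e=\nabla$. By (H4) it splits as $r:P+P\ra B$ followed by $i:B\ra P+P$. A morphism out of $B$ is the same as a pair $(a,b)$ of morphisms out of $P$ with $b\cdot a=b$. Since $irx=x$ and $i$ is a monomorphism, $rx:P\ra B$ is the pullback of $x$ along $i$. By (H1) it is a summand, so $B=P+P'$, and $(a,b)$ restricts to $a$ on $P$.

We have two idempotent operations on $B$. One is the operation $\ast$ of the decomposition $P+P'$. The other is
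\[ (a,b)\circ(a',b')=(a,\,b'\cdot a). \]
Both $u\ast v$ and $u\circ v$ agree with $u$ on $P$, and both are equal to $v$ when $u$ and $v$ agree on $P$. Hence, using (\ref{comm}) in the middle,
\[ u\ast v=u\circ(u\ast v)=u\ast(u\circ v)=u\circ v. \]
Let $j:P'\ra P$ be the restriction of $(1_P,1_P):B\ra P$. Take $u=(a,a)$ and $v=(b,b)$, for arbitrary $a,b:P\ra D$. We find that
\begin{equation}\label{restrict}
(a,\,b\cdot a)\ \mbox{ restricts to }\ bj\ \mbox{ on } P'.
\end{equation}
The pair $(a,b\cdot a)$ is unchanged when $b$ is replaced by $b\cdot a$. So $(b\cdot a)j=bj$, and in particular $(x\cdot y)j=xj$.

Thus $j$ factors through the pullback $S$ of the summand $x$ along $x\cdot y:P\ra P+P$. If $S=P$, then $x\cdot y=xw$ for some $w$. Composing with $\nabla$ gives $w=1_P$, and $\cdot$ is the first projection. So $S\neq P$, and $S\cong0$ because $P$ is indecomposable. Then $bj$ does not depend on $b$. By (\ref{restrict}), the pairs $(a,b\cdot a)$ and $(a,a)$ agree on $P'$ as well as on $P$. Hence $b\cdot a=a$, and $\cdot$ is the second projection. This is the contradiction. $\Box$
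\vskip 2mm

Let $\cG$ be a set of representatives of the connected objects. It will be our set of colours. For a finite coloured set $X$, let $FX$ be the coproduct of the colours of its members. An {\em element} of $FX$ of colour $C\in\cG$ is a morphism $C\ra FX$. The injections are elements; we call them {\em variables} and identify them with the members of $X$. A map $p:Z\ra X$ induces a morphism $FZ\ra FX$, which we also denote by $p$. By (D), a variable $x$ lies in $FX'$, for $X'\subseteq X$, only if $x\in X'$. In particular distinct variables are distinct elements.

\begin{proposition}\label{summands}
Every summand of $FX$ is $FX'$ for some $X'\subseteq X$. The pullback of $FX'$ along $f:FY\ra FX$ is $FY'$, where $Y'$ consists of those $y\in Y$ for which $fy$ lies in $FX'$.
\end{proposition}

{\em Proof.} Let $B=FX=S+S'$. Let $\ast$ be the operation of this decomposition, given by $s:B\ra B+B$. Fix a variable $x:C\ra B$, and let $\circ$ be the operation of the decomposition $B=C+F(X-\{x\})$.

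Suppose that $ux=u'x$ and $vx=v'x$. Then $u\circ u'=u'$ and $v\circ v'=v'$, and (\ref{comm}) gives $(u\ast v)x=(u'\ast v')x$. By Lemma \ref{support}, $sx$ factors through the summand $C+C$ of $B+B$. As $x$ is a monomorphism, the factorization is a section of the codiagonal of $C$. As $C$ is connected, it is one of the two injections.

Say it is the first, so that $(u\ast v)x=ux$ for all $u,v$. If $u$ and $u'$ agree on $S$, then $u\ast u'=u'$, and so $ux=u'x$. By Lemma \ref{support}, $x$ lies in $S$. In the other case $x$ lies in $S'$.

Let $X'$ be the set of variables lying in $S$, so that $FX'\subseteq S$. If $u$ and $u'$ agree on $FX'$, then $u\ast u'$ agrees with $u'$ on every variable. So $u\ast u'=u'$, i.e. $u$ and $u'$ agree on $S$. By Lemma \ref{support} again, $S\subseteq FX'$.

By (H1) and what we have just shown, the pullback in the second assertion is the coproduct of the variables that it contains. $\Box$
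\vskip 2mm

In particular $FX'\cap FX''=F(X'\cap X'')$. So for each element $t$ of $FX$ there is a least $X'$ such that $t$ lies in $FX'$. We denote it by $\supp(t)$. By the Proposition, every map $p$ out of $X$ satisfies
\begin{equation}\label{supp}
\supp(pt)=p(\supp(t)).
\end{equation}

\section{Analytic categories vs symmetric operads}\label{sec-op}

We now define the operations of the operad and finish the proof of Theorem \ref{main}. All coloured sets in this section are finite.

\begin{lemma}\label{lifting}
Let $p:Z\ra X$ be a map and $f:FY\ra FX$ a morphism. Let $b$ and $t$ be elements of $FY$ and $FZ$ with $fb=pt$. Then there are a map $q:Y'\ra Y$, a morphism $f':FY'\ra FZ$ and an element $b'$ of $FY'$ such that
\[ pf'=fq,\qquad qb'=b,\qquad f'b'=t. \]
\end{lemma}

{\em Proof.} The maps $p$ for which this holds, for all $f$, $b$ and $t$, are closed under composition. They include the injections by Proposition \ref{summands}, and the codiagonals $X+X\ra X$ by (H2). Any $p$ is an injection $Z\ra2^m\times X$ followed by $m$ codiagonals. $\Box$
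\vskip 2mm

An element $g$ of $FW$ is {\em generic} if, whenever $g=pt$ for a map $p:Z\ra W$, there is a section $k$ of $p$ with $t=kg$. Taking for $p$ the inclusion of the support, we see that $\supp(g)=W$.

\begin{lemma}\label{generic}\
\begin{enumerate}
\item If $pt$ is a variable, so is $t$. Hence the variable of $F\{x\}$ is generic.
\item Let $g$ be a generic element of $FW$, and let $hg=pt$ for maps $h:W\ra X$ and $p:Z\ra X$. Then $t=kg$ for some $k:W\ra Z$ with $pk=h$.
\item Every element of $FX$ has the form $hg$, with $h:W\ra X$ and $g$ generic. The pair $(h,g)$ is unique up to a bijection of $W$.
\item Let $g$ be a generic element of $FW$. For $w\in W$, let $g_w$ be a generic element of $FX_w$ having the colour of $w$. Put $X=\coprod_wX_w$, and let $f:FW\ra FX$ be the coproduct of the $g_w$. Then $fg$ is generic.
\end{enumerate}
\end{lemma}

{\em Proof.} 1. Let $pt=x$, of colour $C$. By (\ref{supp}), $t$ lies in $F(p^{-1}(x))$, a copower of $C$. There it is a section of the codiagonal, hence an injection.

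2. Apply Lemma \ref{lifting} with $f=h$ and $b=g$. By part 1, $f'$ sends variables to variables, so it is given by a map $Y'\ra Z$. As $g$ is generic, $b'=mg$ for a section $m$ of $q$. Put $k=f'm$.

3. Given $t$, consider the pairs $(h:W\ra X,\,g)$ with $hg=t$ and $\supp(g)=W$. There is one with $W=\supp(t)$. For any such pair, embed $W$ in some $n\times X$ over $X$. Then $g$ becomes a lift of $t$ to $n\cdot FX$, and (H3) gives $|W|\leq N|X|$, with $N$ depending only on $t$. Choose a pair with $W$ as large as possible. If $g=pt'$, then $p$ maps $\supp(t')$ onto $W$, and by maximality it does so bijectively. The inverse is a section $k$ with $kg=t'$. So $g$ is generic.

Let $hg=h'g'$, with $g$ and $g'$ generic in $FW$ and $FW'$. Part 2 gives $k:W\ra W'$ with $h'k=h$ and $kg=g'$. By (\ref{supp}), $k$ is onto. By symmetry $|W|=|W'|$, so $k$ is a bijection.

4. Let $fg=pt$ with $p:Z\ra X$. Apply Lemma \ref{lifting} with $b=g$, and write $b'=mg$ for a section $m$ of $q$. The morphism $f''=f'm$ satisfies $pf''=f$ and $f''g=t$. For each $w$, part 2 gives a lift $k_w:X_w\ra Z$ of the inclusion $X_w\ra X$ with $k_wg_w=f''w$. Together the $k_w$ form a section $k$ of $p$ with $kf=f''$. Hence $kfg=t$. $\Box$
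\vskip 2mm

{\em Proof of Theorem \ref{main}.} The conditions are necessary by Proposition \ref{necessary}. Let $\cV$ be an analytic category. For $C\in\cG$, let $\cO(W;C)$ be the set of generic elements of $FW$ of colour $C$. Bijections preserve generic elements. By parts 1 and 4 of Lemma \ref{generic}, composition in $\cP$ makes $\cO$ an operad.

By part 3, the assignment $[h,g]\mapsto hg$ is a bijection from the free $\cO$-algebra on $X$ to the set of elements of $FX$. It turns the substitution described in (F1) into composition in $\cP$. With Proposition \ref{decomposition}, this shows that the category of finitely generated free $\cO$-algebras is equivalent to $\cP$. Therefore $\Alg(\cO)\simeq\cV$.

Suppose that the morphisms in (P) are isomorphisms, and that $\sigma g=g$ for some $g\in\cO(W;C)$ and an automorphism $\sigma$ of $W$. Let $X\subseteq\cG$ be the set of colours in $W$, let $c:W\ra X$ be the colouring, and let $U$ be the underlying set of $W$. The two maps
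\[ w\mapsto(w,w,c(w)),\qquad w\mapsto(w,\sigma(w),c(w)) \]
send $g$ to two elements of $(U\times U)\cdot FX$. These have the same images under both projections to $U\cdot FX$, so they are equal. Comparing their supports gives $\sigma=1$. Thus $\cO$ is rigid. $\Box$

\section{Analytic $\infty$-categories vs analytic monads}\label{sec-inf}

Let $\cV$ be an analytic $\infty$-category. By Proposition \ref{decomposition}, $\cG$ generates $\cV$. So the functor $\cV\ra\cS^\cG$ with components $\Map(C,-)$ is conservative. It preserves sifted colimits and has the left adjoint $FZ=\coprod_CZ_C\cdot C$. Hence it is monadic \cite[4.7.3.5]{HA}. Its monad $T$, given by $T(Z)_C=\Map(C,FZ)$, preserves sifted colimits. We shall show that $T$ is analytic. For finite $W$, a point of $T(W)_C$ is called generic if its homotopy class is.

\begin{lemma}\label{fibre}
Let $h:W\ra X$ and $p:Z\ra X$ be maps of finite coloured sets, and let $g\in T(W)_C$ be generic. Then $k\mapsto kg$ is an equivalence from the set of lifts of $h$ along $p$ to the fibre of $T(Z)_C\ra T(X)_C$ over $hg$.
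\end{lemma}

{\em Proof.} First let $p$ be a projection $U\times X\ra X$. By (\ref{phi}), the fibre is $\Phi_{hg}(U)\simeq U^L$ for a finite set $L$. Our map $U^W\ra U^L$ is natural in $U$, so it is composition with a function $\lambda:L\ra W$.

Two points of the fibre lie in the same component of $T(U\times X)_C$ iff they lie in the same orbit of $\pi_1(T(X)_C,hg)$. This group acts naturally in $U$, hence through permutations of $L$. By Lemma \ref{generic}(2), every orbit contains a point of the form $k\lambda$. For $U=L$, the orbit of $1_L$ consists of bijections. So $\lambda$ is injective.

Suppose that some $w\in W$ is not in the image of $\lambda$. Take two injections $W\ra W+1$ that differ only at $w$. The corresponding lifts of $h$ send $g$ to the same element, although by (\ref{supp}) the two supports are different. So $\lambda$ is a bijection.

In general, embed $Z$ in some $U\times X$ over $X$. By (S), $FZ\ra F(U\times X)$ is a monomorphism. So the fibre in question consists of those lifts $k:W\ra U\times X$ for which $kg$ lies in $FZ$. As $\supp(kg)=k(W)$, these are the lifts with values in $Z$. $\Box$
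\vskip 2mm

{\em Proof of Theorem \ref{main-inf}.} The conditions are necessary by Proposition \ref{necessary}. For the converse, write $Z^W$ for the mapping space in $\cS^\cG$. We claim:
\begin{enumerate}
\item[(G)] For a generic $g\in T(W)_C$ and any $Z\in\cS^\cG$, the map $k\mapsto kg$ is an equivalence from $Z^W$ to the fibre of $T(Z)_C\ra T(1)_C$ over the image of $g$.
\end{enumerate}
The space $T(1)_C$ is the filtered colimit of the spaces $T(X)_C$, for finite $X\subseteq\cG$, along inclusions of components. So for a finite coloured set $Z$ the claim is Lemma \ref{fibre}, with $X$ the set of colours in $W$ and $Z$. Both sides preserve sifted colimits in $Z$, and the finite coloured sets generate $\cS^\cG$ under such colimits. This proves (G).

By Lemma \ref{generic}(3), every point of $T(1)_C$ is, up to homotopy, the image of a generic point. So by (G) the functor $\cS^\cG\ra\cS/T(1)_C$ preserves limits, as it does so on each fibre. Hence $T$ preserves weakly contractible limits.

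To see that the unit and the multiplication are cartesian, it is enough to check the naturality squares of the maps $Z\ra1$. For the unit this is (G) applied to variables.

For the multiplication, (G) shows that a point of $TT(1)_C$ is given by a generic $g\in T(W)_C$ and points $t_w$ of $T(1)$, for $w\in W$. Each $t_w$ is the image of a generic point $g_w$ of some $T(X_w)$. Put $X=\coprod_wX_w$. Applying (G) twice, we identify the fibre of $TT(Z)_C$ over our point with $\prod_wZ^{X_w}=Z^X$. On this fibre the multiplication is $k\mapsto kfg$, where $f$ is the coproduct of the $g_w$. By Lemma \ref{generic}(4), $fg$ is generic. By (G), this map is an equivalence onto the corresponding fibre of $T(Z)_C$.

Thus $T$ is analytic, and the result quoted in Section \ref{sec-pres} completes the proof. $\Box$

\begin{corollary}\label{local}
Let $\cV$ be an algebraic category (or $\infty$-category), and let $E\ra1$ be surjective. Then $\cV$ is the category of algebras of an operad (or $\infty$-operad) iff $\cV/E$ is.
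\end{corollary}

{\em Proof.} The objects $P\ra E$, with $P$ compact projective, are compact projective in $\cV/E$. They generate it and are closed under finite coproducts and retracts. So $\cV/E$ is algebraic and has no other compact projectives. Each instance of (S), (C), (P) or (P$_\infty$) is a statement about the slice over a single compact projective $P$. Every such $P$ has a morphism to $E$, and $(\cV/E)/P\simeq\cV/P$. Hence $\cV$ is analytic iff $\cV/E$ is. $\Box$

\section{Algebraic categories vs regular theories}\label{sec-reg}

A many-sorted equational theory is {\em regular} if it has axioms in which every variable of the context occurs on both sides. For such theories projective algebras need not be free, and the pullback of a summand need not be a summand. So we give these pullbacks a name. A {\em wall} of a compact projective $B$ is the pullback $f^{-1}(A)$ of a summand $A\ra A+A'$ along a morphism $f:B\ra A+A'$.

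\begin{theorem}\label{main-reg}
A category is equivalent to the category of models of a many-sorted regular theory iff it is algebraic and
\begin{enumerate}
\item[{\rm (R1)}] summands are monomorphisms, and complementary summands have pullback $0$;
\item[{\rm (R2)}] for compact projectives $B_1,B_2$, every wall of $B_1+B_2$ is generated by its intersections with $B_1$ and $B_2$;
\item[{\rm (R3)}] the compact projectives with exactly two walls generate the category.
\end{enumerate}
\end{theorem}

{\em Proof.} $\Rightarrow$ A derivation from regular axioms never changes the set of variables of a term. So $FX\ra F(X+X')$ is a monomorphism onto the elements with variables in $X$, and (R1) holds for free algebras. It passes to their retracts.

If $A$ and $A'$ are retracts of $FX$ and $FX'$, then $A$ is the pullback of $FX$ along $A+A'\ra F(X+X')$, as one sees by applying the retraction. So in the definition of a wall we may take $A$ and $A'$ free. The walls of $FY$ are then the $FY'$ with $Y'\subseteq Y$. This gives (R3), and (R2) for free algebras. In general, write $B_1,B_2$ as retracts of $FY_1,FY_2$, and let $r:FY_1+FY_2\ra B_1+B_2$ be the coproduct of the retractions. A wall $K$ of $B_1+B_2$ is the image under $r$ of the wall $r^{-1}(K)$, and (R2) follows.

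$\Leftarrow$ Let $\cG$ be a set of representatives of the objects in (R3). Define $FX$, its elements and its variables as in Section \ref{sec-sum}. By (R1), the two walls of $C\in\cG$ are $0$ and $C$. By (R2) and induction on $|Y|$, the pullback of $FX'$ along $f:FY\ra FX$ is $FY'$, where $Y'$ consists of those $y$ for which $fy$ lies in $FX'$. So every element has a support, and
\[ \supp(x)=\{x\},\qquad \supp(fb)=\bigcup_{y\in\supp(b)}\supp(fy). \]
Take as operation symbols the elements $t$ of the $FX$ with $\supp(t)=X$. Every element is then the value of a term. By the displayed formulas, the variables of a term form the support of its value. So two terms with the same value in $FX$ have the same set of variables $X'$, and by (R1) they have the same value in $FX'$. Take all these equations, each in its context $X'$, as axioms. The theory is regular, and its finitely generated free models form a category equivalent to that of the $FX$. Since $\cG$ generates, the given category is equivalent to the category of models. $\Box$

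\begin{corollary}\label{invariance}
Suppose that the category of models of a one-sorted regular theory is equivalent, as an abstract category, to the category of algebras of an operad (a rigid operad) with any set of colours. Then the theory is isomorphic to a linear-regular (rigid) one.
\end{corollary}

{\em Proof.} The free model $C$ on one generator has only two walls, so it is indecomposable. By Proposition \ref{decomposition} it is connected, and we may choose it as a member of $\cG$ in Section \ref{sec-sum}. By the proof of Theorem \ref{main}, the sets $\cP(C,n\cdot C)$ are the free algebras of the full suboperad of $\cO$ on the colour $C$. So the monad of the theory is that of a one-coloured operad, which is rigid in the second case. Now apply \cite{SZ1}. $\Box$

\subsection*{Examples}
The examples 2--4 show that none of (S), (C), (P) follows from the other two.
\begin{enumerate}
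\item By (H3), the idempotent terms of a one-sorted analytic variety depend on boundedly many variables. The terms $x_1x_2^{-1}x_3\cdots x_{2n+1}$ and $x_1\vee\ldots\vee x_n$ show that no nontrivial variety of groups, rings, modules, lattices or semilattices is equivalent to the category of algebras of an operad.

\item Rectangular bands are the pairs of sets that are both empty or both nonempty, and the compact projectives are the finite pairs. Conditions (C) and (P) hold as they do in $Set\times Set$. The first summand $(1,1)$ of $(2,2)$ pulls back to $(1,1)\subseteq(2,1)$, which has no complement. So (S) fails.

\item Consider semirings with commutative addition and without constants. The elements of $FX$ are the nonempty finite sums of nonempty words. If $X$ and $e$ are chosen as in Proposition \ref{free}, then $x$ occurs in $e(x)$, and counting letters in $e(e(x))=e(x)$ gives $e(x)=x$. So the compact projectives are free, and (S) holds because the theory is regular. The lifts of an element to $U\cdot FX$ are obtained by marking its letters with members of $U$, so (P) holds.

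Now let $F\{u,v\}\ra F\{x,y,z\}$ send $u$ to $x$ and $v$ to $y+z$. The pullback of the codiagonal contains $(uv,\ x_1y_1+x_2z_1)$. Over $uv$ the sections generate only the elements $x_i(y_j+z_k)$. So (C) fails, and these semirings are not the algebras of any operad.

\item Sheaves on the Cantor space form an algebraic category. Its compact projectives are the finite coproducts of clopen subsets, and (S) and (C) hold. The terminal sheaf splits into arbitrarily many non-initial summands. So (H3) fails, and with it (P).

\item Commutative monoids are analytic. For $A=\mathbb{N}$, the morphism $(2\times2)\cdot A\ra(2\cdot A)\times_A(2\cdot A)$ sends a $2\times2$ matrix to its row and column sums, so it is not injective. Hence no rigid operad has this category of algebras. The same morphism violates (P$_\infty$) in the $\infty$-category of simplicial commutative monoids, which is therefore not the $\infty$-category of algebras of any $\infty$-operad.
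\end{enumerate}

\end{document}
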